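\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Colored Line Ensembles with Arbitrary Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Gibbsian line ensembles for the colored stochastic six-vertex model on any skew domain, with an arbitrary color entering through each boundary edge. They have explicit nonnegative local weights and a deterministic boundary condition at infinity. A local growth rule couples the ensembles on all down-right paths, so that their top curves encode the vertex model on the entire domain. The ensembles extend to fused models and, on rectangles, to non-integer spins in both directions. This generalizes a construction of Aggarwal and Borodin, in which paths enter a rectangle through one side only, and supplies the colored growth dynamics they asked for.
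\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

A line ensemble places the height function of a growth model at the top of a sequence of ordered random curves. When the curves satisfy a local resampling rule, or Gibbs property, the model becomes accessible to the probabilistic methods initiated by Corwin--Hammond \cite{CH}. For the uncolored stochastic six-vertex model, such an ensemble comes from the work of Borodin--Bufetov--Wheeler \cite{BBW} and Corwin--Dimitrov \cite{CD}. Aggarwal--Borodin \cite[Theorems 4.7, 4.8, 7.7, and 7.8]{AB} extended it to the colored stochastic vertex models of \cite{KMMO,BW}. Aggarwal--Corwin--Hegde \cite{ACH} then used their ensemble to prove that the colored ASEP and six-vertex model converge to the Airy sheet.

The construction of \cite{AB} has four restrictions.
\begin{enumerate}
\item The domain is a rectangle, each row enters saturated by one color, and nothing enters from the south. (A jagged northeast boundary is indicated in \cite[Remark 3.11]{AB}.)
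\item The height function is matched along a single down-right path. Finding colored dynamics of Robinson--Schensted--Knuth type on the ensembles is posed as a question in \cite[Section 1.1]{AB}.
\item Nonnegativity of the ensemble's weights, and a convergence condition, are assumed.
\item The rows have integer spin. Continuation in the row spins is proposed, but not carried out, in \cite[Remarks 6.5 and 6.12]{AB}.
\end{enumerate}

For the six-vertex model we remove the first three restrictions entirely (Theorems \ref{main} and \ref{field}), and we obtain the corresponding statements for integer spins (Theorem \ref{fused}). On rectangles we also allow non-integer spins on rows and columns simultaneously (Theorem \ref{continued}).

The obstacle to general boundary data is that they must form an eigenvector of the transfer matrix of the ensemble. We replace the transfer matrix of \cite{AB} by a product of smaller ones, each moving only two colors. Each factor intertwines two $R$-matrices that order the colors differently. We then choose a route through these orderings along which the boundary data never move.

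Several ingredients have earlier sources. The factorization of a colored vertex into monochrome ones, with auxiliary $R$-matrices between them, is due to Brubaker--Buciumas--Bump--Gustafsson \cite{BBBG} and, for bosonic weights, Bump--Naprienko \cite{BN}. Vertical edges labeled by pairs of colors appear in \cite{BBBG2}, and in the bosonic models of Blum \cite{Bl}, which are close to ours. Our two-color matrices are versions of Soibelman's elementary representations \cite{So}, and the route resembles an alcove walk \cite{Ra}. The eigenvector property is suggested by the relations of the Yang--Baxter basis to Casselman's basis \cite{NN} and to the vertex model \cite{Ga}. Our growth rule uses the coupling of Diaconis--Fill \cite{DF} and Borodin--Ferrari \cite{BF}. Its uncolored predecessors are the fields of \cite{BM,BP,BMP}, surveyed in \cite{Pe}. Analytic continuation in the spin was used in \cite{BMP,BGW}.

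We do not cover every stochastic choice of the fused parameters. The Gibbs property of \cite{AB} has an auxiliary parameter $s$, and we generalize only its Hall--Littlewood case $s=0$. Non-integer spins are treated without the growth rule, and in a range that omits, for example, the $q$-Hahn point; see Remark \ref{range}.

\subsection{Colored Stochastic Six-Vertex Model}\label{model}

Fix $q\in[0,1)$. Consider paths on $(\mathbb{Z}+\frac12)^2$ taking unit steps north and west. Fix two distinct such paths $P$ and $P^+$ of length $m$, with common endpoints and with $P^+$ weakly northeast of $P$. The \emph{domain} $\mathcal{D}\subset\mathbb{Z}^2$ is the set of vertices between them. A \emph{cut} is any such path $Q$ with the same endpoints lying weakly between $P$ and $P^+$, and $\mathcal{D}_Q$ is the set of vertices between $P$ and $Q$.

Every cut crosses the same $m$ \emph{lines} (rows and columns), each in one edge. We number these edges $1,\ldots,m$ along the cut. We write $Q\nearrow Q'$ if $\mathcal{D}_{Q'}$ is obtained by adding one vertex $v$ to $\mathcal{D}_Q$. In that case, for some $t$, edges $t,t+1$ of $Q$ are the south and west edges of $v$, and edges $t,t+1$ of $Q'$ are its east and north edges.

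Each line has a positive \emph{rapidity}, and $u_t$ denotes the rapidity of the line containing edge $t$ of the cut under consideration. If $v\in\mathcal{D}$ lies on a row of rapidity $x$ and a column of rapidity $y$, we set $z_v=y/x$ and assume $z_v<1$.

One arrow enters $\mathcal{D}$ through each edge of $P$. Its color is an arbitrary nonnegative integer, with $0$ representing an empty edge. Arrows travel north and east. If distinct colors $a$ and $b$ enter $v$ from the south and west, respectively, then they either \emph{cross} (both go straight) or both \emph{turn}, with probabilities
\begin{equation}\label{rule}
q^{\one_{a\succ b}}\cdot\frac{1-z_v}{1-qz_v}\qquad\text{and}\qquad z_v^{\one_{a\prec b}}\cdot\frac{1-q}{1-qz_v}.
\end{equation}
Here $\prec$ is the order on colors, and the choices at different vertices are independent. The other stochastic regime, $q>1$ and $z_v>1$, reduces to this one by reversing the colors.

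It will be useful to remember where each arrow entered. Divide $P$ into maximal straight \emph{segments}, numbered $1,\ldots,r$ along $P$, and label each arrow by the pair (color, segment). Order these labels by color, breaking ties by segment. We call this the \emph{priority order} $\prec_1$. Running \eqref{rule} with the labels, and then forgetting segments, recovers the original model.

We next name the labels that occur $1,\ldots,n$, now sorting by segment first and color second. \emph{From now on these are the colors, and the model is run with the order $\prec_1$.} Let $\beta(c)$ be the segment of color $c$. Then $\beta$ is nondecreasing, and $\prec_1$ agrees with $<$ within each segment. The data are \emph{separated} if $\prec_1$ equals $<$. For a rectangle, $r=2$, so at most twice as many colors are used as in the original model.

The colors on a cut form a word in $\llbracket1,n\rrbracket^m$. Let $w$ be the word on $P$, and let $w_Q$ be the word on $Q$ when every arrow goes straight.

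\subsection{Colored Line Ensembles}

Our ensembles consist of layers $k=1,2,\ldots$, with layers $k$ and $k+1$ joined by the $k$-th \emph{link}.

\begin{definition}\label{links}
Each link has a \emph{type} $(j,i)$, a pair of colors with $\beta(j)<\beta(i)$, and some links are \emph{marked}. The list of types consists of a \emph{cap} of length $k_0$, followed by infinitely many copies of a \emph{period} of length $p$.
\begin{enumerate}
\item To form the cap, for $j=1,\ldots,n$ in turn, list all $(j,i)$ with $i>j$ and $i\prec_1j$, with $i$ decreasing under $\prec_1$. These links are unmarked.
\item Let $n_a$ be the largest color in segment $a$. To form the period, for $a=1,\ldots,r-1$, and within this for $j=1,\ldots,n_a$, list $(j,n),(j,n-1),\ldots,(j,n_a+1)$ and mark the first of them.
\end{enumerate}
\end{definition}

\begin{definition}\label{ensemble}
An \emph{ensemble} on a cut $Q$ is a sequence of words $\bm\eta=(\eta_1,\eta_2,\ldots)$, with $\eta_k=w_Q$ for all large $k$, satisfying the following. If link $k$ has type $(j,i)$, then $\eta_k$ is obtained from $\eta_{k+1}$ by rearranging the letters $i$ and $j$ among their positions, and the \emph{gaps}
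\[
A_k(t)=\#\{s>t:\eta_k(s)=i\}-\#\{s>t:\eta_{k+1}(s)=i\},\qquad t\in\llbracket0,m\rrbracket,
\]
are nonnegative. The \emph{curves} of $\bm\eta$ are $\mathsf{L}_k^{(c)}(t)=\#\{s>t:\eta_k(s)\ge c\}$.
\end{definition}

The curves determine $\bm\eta$ and satisfy $\mathsf{L}_k^{(c)}-\mathsf{L}_{k+1}^{(c)}=A_k\cdot\one_{j<c\le i}\ge0$. So, for each $c$, they form a simple line ensemble in the sense of \cite[Definition 1.3]{AB}. The difference $\mathsf{L}_1^{(c)}-\mathsf{L}_1^{(c+1)}$ is the height function of color $c$ in $\eta_1$, and the height functions of the original colors are sums of these differences.

\begin{definition}\label{weights}
Suppose link $k$ has type $(j,i)$, and set $A=A_k(t-1)$, $a=\eta_{k+1}(t)$, and $d=\eta_k(t)$. Let $W_{k,t}$ be the product of those of the following factors that apply:
\begin{equation}\label{local}
1-q^A,\quad\text{if }(a,d)=(j,i);\qquad\qquad q^A,\quad\text{if }j<a=d<i;
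\end{equation}
\[
u_t^{\one_{w_Q(t)=j}-\one_{d=j}},\quad\text{if link $k$ is marked};\qquad q^{\#\{s>t\,:\,\eta_1(s)<d,\ \eta_1(s)\succ_1d\}},\quad\text{if }k=1.
\]
Set $\wt(\bm\eta)=\prod_{k\ge1}\prod_{t=1}^mW_{k,t}$.
\end{definition}

Each $W_{k,t}$ is nonnegative and depends only on the curves of layers $k,k+1$ at the points $t-1,t$. All but finitely many of them equal $1$.

\subsection{Results}

\begin{thm}\label{main}
For any domain, entrance data, and cut $Q$, we have
\begin{equation}\label{Z}
\sum_{\bm\eta}\wt(\bm\eta)=\mathcal{Z}_Q,\qquad\text{where}\qquad\mathcal{Z}_Q=\prod_{v\in\mathcal{D}_Q}\frac{1-qz_v}{1-z_v}.
\end{equation}
Sample $\bm\eta$ from $\mathbb{P}_Q=\mathcal{Z}_Q^{-1}\wt$. Then the following hold.
\begin{enumerate}
\item The word $\eta_1$ has the law of the word on $Q$ in the colored stochastic six-vertex model. Thus the top curves have the joint law of its height functions.
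\item Let $1\le k_1\le k_2$ and $1\le t_1\le t_2<m$. Condition on $\mathsf{L}_k^{(c)}(t)$ for all $c$ and all $(k,t)\notin\llbracket k_1,k_2\rrbracket\times\llbracket t_1,t_2\rrbracket$. The conditional law, on ensembles with these values, is proportional to the product of $W_{k,t}$ over $\max\{k_1-1,1\}\le k\le k_2$ and $t_1\le t\le t_2+1$.
\end{enumerate}
\end{thm}

Below, we identify $t\in\llbracket0,m\rrbracket$ with the point of $Q$ reached after $t$ steps.

\begin{thm}\label{field}
There is a random array $\mathsf{L}_k^{(c)}(f)$, indexed by the dual lattice points $f$ weakly between $P$ and $P^+$, with the following properties.
\begin{enumerate}
\item Its restriction to every cut $Q$ has law $\mathbb{P}_Q$.
\item Its first layer has the law of the height functions of the colored stochastic six-vertex model, jointly over the whole domain.
\item It is generated by an explicit local rule. At each vertex, the values at the northeast corner are sampled from those at the other three corners, with at most two choices in each layer. For every $K$, the first $K$ layers evolve autonomously.
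\end{enumerate}
\end{thm}

The Gibbs property depends on the entrance data only through $\beta$ and $\prec_1$. The arrangement of colors along each segment appears only in the boundary condition $w_Q$ at $k=\infty$. For separated data, the cap and the last factor of Definition \ref{weights} disappear. On a rectangle, merging the south colors then gives the ensemble of \cite{AB}, and merging the west colors too gives the Hall--Littlewood ensemble; see Section \ref{merging}.

As an example, let $\mathcal{D}$ be one vertex, so that $w_{P^+}=21$. An ensemble is either constant or changes from $21$ to $12$ across a single link $k$. If $1\prec_12$, the weights are $1$ and $(1-q)z^k$. If $2\prec_11$, they are $q$ and $(1-q)z^{k-1}$. Summing over $k$ recovers \eqref{rule} in both cases.

\begin{rem}
The Gibbs property of \cite{AB} has to be modified in the second case. Suppose a one-color ensemble satisfies it at $s=0$, and its top curve describes one arrow leaving a single vertex. Resample the middle point of that curve. An east exit has weight at most $x$, and a north exit has weight at least $(1-q)y$. So the ratio of their probabilities, north to east, is at least $(1-q)z$. For an arrow entering from the south the true ratio is $q(1-z)/(1-q)$, which is smaller when $q$ is small.
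\end{rem}

\subsection{Outline}

In Section \ref{ybe} we establish the Yang--Baxter equation for links. We use it to prove Theorem \ref{main} in Section \ref{matching} and Theorem \ref{field} in Section \ref{growth}, where we also discuss color merging. Fused models are treated in Section \ref{fusion}.

\subsection{Notation}

We write $\llbracket a,b\rrbracket=[a,b]\cap\mathbb{Z}$ and $0^0=1$. We set $(a;q)_g=\prod_{h=0}^{g-1}(1-aq^h)$ and $\binom{D}{g}_q=\prod_{h=0}^{g-1}\frac{1-q^{D-h}}{1-q^{h+1}}$. Functions on words are row vectors, with basis $(\delta_\eta)$. Matrices act on the right, so $\mathsf{X}(\eta,\eta')$ is the weight of passing from $\eta$ to $\eta'$. A subscript $t$ on a matrix for two-letter words means that it acts at positions $t,t+1$.

\section{Yang--Baxter Equation and Transfer Matrices}\label{ybe}

In this section we attach an $R$-matrix to each layer and a transfer matrix to each link, and show that they intertwine.

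\subsection{Orders and $R$-Matrices}

For a total order $\prec$ on $\llbracket1,n\rrbracket$, define $\mathsf{T}^\prec$ on two-letter words by $\delta_{aa}\mathsf{T}^\prec=\delta_{aa}$ and
\[
\delta_{ab}\mathsf{T}^\prec=q^{\one_{a>b}}\delta_{ba}+(1-q)\one_{a\succ b}\,\delta_{ab},\qquad a\ne b.
\]
Set
\[
\mathsf{R}^\prec(z)=\frac{(1-z)\mathsf{T}^\prec+z(1-q)\mathsf{I}}{1-qz}.
\]
Its turning weights are those of \eqref{rule} for the order $\prec$, while its crossing weights are those for the order $<$.

Let $\mathsf{S}(z)$ be the stochastic matrix \eqref{rule} for $\prec_1$, in which a crossing sends $ab$ to $ba$. Let $\mathsf{G}$ be diagonal with entries $q^{\inv(\eta)}$, where
\[
\inv(\eta)=\#\{s<t:\eta(s)>\eta(t),\ \eta(s)\prec_1\eta(t)\}.
\]
Thus $q^{\inv(\eta_1)}$ is the product over $t$ of the last factor in Definition \ref{weights}.

\begin{lem}\label{gauge}
We have $\mathsf{R}_t^{\prec_1}(z)\mathsf{G}=\mathsf{G}\mathsf{S}_t(z)$ and $\inv(w)=0$.
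\end{lem}

\begin{proof}
The diagonal entries agree. Replacing $ab$ by $ba$ changes $\inv$ by $\one_{a<b,\,a\succ_1b}-\one_{a>b,\,a\prec_1b}$, and adding $\one_{a>b}$ to this gives $\one_{a\succ_1b}$. So the other entries agree too. If $s<t$ and $w(s)>w(t)$, then both colors lie in one segment, where the two orders coincide.
\end{proof}

We define further orders recursively. Suppose link $k$ has type $(j,i)$. If it is marked, obtain $\prec_k^\circ$ from $\prec_k$ by making $j$ the largest color; otherwise let $\prec_k^\circ$ equal $\prec_k$. Obtain $\prec_{k+1}$ from $\prec_k^\circ$ by exchanging $i$ and $j$.

\begin{lem}\label{orders}
If link $k$ has type $(j,i)$, then $i$ immediately precedes $j$ under $\prec_k^\circ$. If the link is marked, then $j$ is minimal under $\prec_k$. The order $\prec_{k_0+1+hp}$ equals $<$ for every $h\ge0$.
\end{lem}

\begin{proof}
When the cap reaches $j$, the order begins with $1,\ldots,j-1$, and the other colors follow in the order $\prec_1$. The links listed for $j$ carry it down, one place at a time, past the larger colors beneath it. So the cap ends with the order $<$.

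When the period reaches $(a,j)$, the order is $j,\ldots,n_a,1,\ldots,j-1,n_a+1,\ldots,n$. The links listed there move $j$ to the top, and then down past $n,\ldots,n_a+1$. After $j=n_a$ the order is again $<$.
\end{proof}

\subsection{Transfer Matrices}

Fix a link $k$ of type $(j,i)$. We view it as a column of vertices, each having a gap $A$ below it, a letter $a$ to its left, and a letter $d$ to its right. We require $a=d$ or $\{a,d\}=\{i,j\}$, and the gap above the vertex is $A+\one_{a=i}-\one_{d=i}$. The vertex has weight \eqref{local}, or $1$ if neither case there applies. Since $1-q^0=0$, gaps cannot become negative.

Let $\mathbf{E}_{A,C}$ be the matrix on words obtained by stacking such vertices, with gap $A$ at the bottom and $C$ at the top. Let $\mathsf{E}_k=\mathbf{E}_{0,0}$, acting on words of length $m$.

\begin{lem}\label{two}
On words of length two, $\mathsf{T}^{\prec_{k+1}}\mathbf{E}_{A,C}=\mathbf{E}_{A,C}\mathsf{T}^{\prec_k^\circ}$ for all $A,C\ge0$.
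\end{lem}

\begin{proof}
Write $\mathsf{T}$, $\mathbf{E}$, and $\mathsf{T}'$ for the three matrices. By Lemma \ref{orders}, the two orders differ only on the adjacent pair $\{i,j\}$, with $j$ first for $\mathsf{T}$ and $i$ first for $\mathsf{T}'$. If neither letter lies in $\{i,j\}$, then $\mathsf{T}=\mathsf{T}'$, and $\mathbf{E}$ is scalar on the span of the word and its reversal.

Next suppose exactly one letter $c$ lies outside $\{i,j\}$. Consider the block of $\mathbf{E}$ from $(ca,ac)$ to $(cd,dc)$, where $a,d\in\{i,j\}$. It is a multiple of $\operatorname{diag}(q^{eA},q^{eC})$, where $e=\one_{j<c<i}$, and it vanishes unless $C-A=\one_{a=i}-\one_{d=i}$. The relevant blocks of $\mathsf{T}$ and $\mathsf{T}'$ have equal diagonal entries, as $c$ compares in the same way with $i$ and $j$ in both orders. The off-diagonal entries of the identity reduce to
\[
\one_{c>a}+eC=eA+\one_{c>d};\qquad\one_{a>c}+eA=eC+\one_{d>c}.
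\]
These are immediate if $e=0$, and they restate the formula for $C-A$ if $e=1$.

Finally suppose both letters lie in $\{i,j\}$. Both $\mathsf{T}$ and $\mathsf{T}'$ fix $ii$ and $jj$. In the basis $(ij,ji)$,
\[
\mathsf{T}=\begin{pmatrix}1-q&q\\1&0\end{pmatrix};\qquad
\mathsf{T}'=\begin{pmatrix}0&q\\1&1-q\end{pmatrix};\qquad
\mathbf{E}_{A,A}=\begin{pmatrix}1&1-q^{A+1}\\1-q^A&1\end{pmatrix}.
\]
Hence
\[
\mathsf{T}\mathbf{E}_{A,A}=\begin{pmatrix}1-q^{A+1}&1-q^{A+1}+q^{A+2}\\1&1-q^{A+1}\end{pmatrix}=\mathbf{E}_{A,A}\mathsf{T}'.
\]
The blocks of $\mathbf{E}$ from $ii$ or $jj$ to $(ij,ji)$ are multiples of the row $(1,1)$, which $\mathsf{T}'$ fixes. The blocks from $(ij,ji)$ to $ii$ or $jj$ are multiples of the column $(1,1)^\top$, which $\mathsf{T}$ fixes. This covers all cases.
\end{proof}

If link $k$ is marked, let $\mathsf{D}_k^Q$ be diagonal with entries $\prod_tu_t^{\one_{w_Q(t)=j}-\one_{\eta(t)=j}}$; otherwise let it be the identity. Set $\mathsf{C}_k^Q=\mathsf{E}_k\mathsf{D}_k^Q$. Then
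\begin{equation}\label{product}
\wt(\bm\eta)=q^{\inv(\eta_1)}\prod_{k\ge1}\mathsf{C}_k^Q(\eta_{k+1},\eta_k);\qquad\mathsf{C}_k^Q(w_Q,w_Q)=1.
\end{equation}

\begin{prop}\label{intertwine}
For all $k$ we have $\delta_w\mathsf{C}_k^P=\delta_w$. If $Q\nearrow Q'$ at the vertex $v$ and position $t$, then
\begin{equation}\label{RC}
\mathsf{R}_t^{\prec_{k+1}}(z_v)\,\mathsf{C}_k^{Q'}=\mathsf{C}_k^Q\,\mathsf{R}_t^{\prec_k}(z_v).
\end{equation}
\end{prop}

\begin{proof}
Since $\beta(j)<\beta(i)$, every $j$ in $w$ precedes every $i$. The gap can rise only at a letter $i$ and fall only at a letter $j$, and it starts and ends at $0$. It therefore vanishes throughout, which gives the first statement.

By Lemma \ref{two}, $\mathsf{R}_t^{\prec_{k+1}}\mathsf{E}_k=\mathsf{E}_k\mathsf{R}_t^{\prec_k^\circ}$. It remains to show $\mathsf{R}_t^{\prec_k^\circ}\mathsf{D}_k^{Q'}=\mathsf{D}_k^Q\mathsf{R}_t^{\prec_k}$ for a marked link. The constant $\prod_tu_t^{\one_{w_Q(t)=j}}$ does not depend on the cut, so we omit it. The rapidities at positions $t,t+1$ are $(y,x)$ on $Q$ and $(x,y)$ on $Q'$.

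A crossing keeps each color on its line, so its entries agree. So do the entries for equal letters and for turns not involving $j$. Recall that $j$ is maximal under $\prec_k^\circ$ and minimal under $\prec_k$. Up to the common factor $(1-q)/(1-qz_v)$, a turn of $ja$ gives $x^{-1}=y^{-1}z_v$, and a turn of $aj$ gives $z_vy^{-1}=x^{-1}$.
\end{proof}

\section{Probability Measures and Matchings}\label{matching}

In this section we prove Theorem \ref{main}. Define $\psi_k^Q$ by $\psi_k^P=\delta_w$ and $\psi_k^{Q'}=\psi_k^Q\mathsf{R}_t^{\prec_k}(z_v)$ whenever $Q\nearrow Q'$. This is the partition function of $\mathcal{D}_Q$ with weights $\mathsf{R}^{\prec_k}$, so it is well defined and nonnegative. Proposition \ref{intertwine} gives
\begin{equation}\label{harmonic}
\psi_{k+1}^Q\mathsf{C}_k^Q=\psi_k^Q.
\end{equation}
By Lemma \ref{gauge}, the law of the word on $Q$ in the vertex model is $\psi_1^Q\mathsf{G}$.

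\subsection{Dominance of the Straight Configuration}

Set $\Phi_Q(\eta)=\prod_tu_t^{\beta(\eta(t))}$. The next lemma uses no ordering of the rapidities other than $z_v<1$.

\begin{lem}\label{dominant}
For every $k$ we have $\psi_k^Q(w_Q)=\mathcal{Z}_Q^{-1}$. If $\psi_k^Q(\eta)>0$ and $\eta\ne w_Q$, then $\Phi_Q(\eta)<\Phi_Q(w_Q)$.
\end{lem}

\begin{proof}
Replace each color by its segment. Let $\Gamma_Q$ be the set of segment words on $Q$ obtained from all choices of crossings and turns in $\mathcal{D}_Q$. View $\Phi_Q$ as a function on $\Gamma_Q$, and let $\gamma_Q=\beta\circ w_Q$.

Two lines meeting at $v\in\mathcal{D}$ change their order along cuts only at $v$. So the column precedes the row along $P$, and it belongs to an earlier segment. Thus, if all arrows go straight, each vertex creates one inversion in the segment word and has weight $(1-z_v)/(1-qz_v)$. A crossing creates at most one inversion and a turn creates none, so no other choice produces $\gamma_Q$. This proves the first statement. It remains to show that $\gamma_Q$ is the unique maximizer of $\Phi_Q$ on $\Gamma_Q$.

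Write $\sigma_t$ for the exchange of positions $t,t+1$. If $\gamma\in\Gamma_Q$ and $\gamma(t)>\gamma(t+1)$, then $\sigma_t\gamma\in\Gamma_Q$. Indeed, the two arrows ending at these positions entered in the opposite order, so they crossed somewhere. Replacing that crossing by a turn exchanges their endpoints and changes nothing else.

We now induct on $|\mathcal{D}_Q|$. Let $Q\nearrow Q'$ at position $t$, and let $\gamma\in\Gamma_{Q'}$. If $\sigma_t\gamma\in\Gamma_Q$, then
\[
\Phi_{Q'}(\gamma)=\Phi_Q(\sigma_t\gamma)\le\Phi_Q(\gamma_Q)=\Phi_{Q'}(\gamma_{Q'}),
\]
with equality only if $\gamma=\gamma_{Q'}$. Otherwise $\gamma\in\Gamma_Q$, and the previous paragraph forces $\gamma(t)<\gamma(t+1)$. Then $\Phi_{Q'}(\gamma)=z_v^{\gamma(t+1)-\gamma(t)}\Phi_Q(\gamma)<\Phi_Q(\gamma_Q)$.
\end{proof}

\subsection{Proof of the Matching}

Throughout this subsection we fix $Q$ and omit it from superscripts.

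\begin{prop}\label{tail}
For every $k\ge1$ and every word $\zeta$,
\begin{equation}\label{tailsum}
\psi_k(\zeta)=\mathcal{Z}_Q^{-1}\sum\prod_{l\ge k}\mathsf{C}_l(\eta_{l+1},\eta_l),
\end{equation}
where the sum is over sequences $(\eta_l)_{l\ge k}$ with $\eta_k=\zeta$ and $\eta_l=w_Q$ for all large $l$.
\end{prop}

\begin{proof}
By \eqref{harmonic}, $\psi_k=\psi_K\mathsf{C}_{K-1}\cdots\mathsf{C}_k$ for $K>k$. Expand this as a sum over $\eta_K,\ldots,\eta_{k+1}$. By Lemma \ref{dominant} and \eqref{product}, the terms with $\eta_K=w_Q$ increase to the right side of \eqref{tailsum} as $K\to\infty$. We must show that the sum of the other terms tends to $0$.

Consider a nonzero term with $\eta_K\ne w_Q$. By \eqref{harmonic} and nonnegativity, $\psi_l(\eta_l)>0$ for every $l\in\llbracket k,K\rrbracket$. Moreover, $\psi_l(w_Q)=\psi_{l+1}(w_Q)\mathsf{C}_l(w_Q,w_Q)$, so no other word contributes to $\psi_l(w_Q)$ in \eqref{harmonic}. Hence no $\eta_l$ equals $w_Q$. By Lemma \ref{dominant}, there is a constant $\theta<1$, independent of $K$ and of the term, such that $\Phi_Q(\eta_l)\le\theta\Phi_Q(w_Q)$ for all $l$.

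If link $l$ has type $(j,i)$, then
\begin{equation}\label{monotone}
\sum_tt\,\eta_l(t)-\sum_tt\,\eta_{l+1}(t)=(i-j)\sum_tA_l(t).
\end{equation}
So the word changes across at most $nm^2$ links, and the number of nonzero terms is bounded by a polynomial in $K$.

In one period, a color $c$ is the first entry of exactly $r-\beta(c)$ marked links. Thus a period in which the word is constantly $\eta$ has weight $\Phi_Q(\eta)/\Phi_Q(w_Q)\le\theta$. Only boundedly many links lie outside such periods. The entries of the $\mathsf{C}_l$ and $\psi_l$ are uniformly bounded, since both sequences are eventually periodic. Each term is therefore $O(\theta^{K/p})$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k=1$ in \eqref{tailsum} and multiply by $q^{\inv(\zeta)}$. The left side becomes the probability that the vertex model has the word $\zeta$ on $Q$. By \eqref{product}, the right side becomes $\mathcal{Z}_Q^{-1}\sum_{\eta_1=\zeta}\wt(\bm\eta)$. Summing over $\zeta$ gives \eqref{Z}, and the first part follows. The second part holds because the conditioning fixes every $W_{k,t}$ outside the stated range.
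\end{proof}

Proposition \ref{tail} also gives the law of the first $K$ layers:
\begin{equation}\label{marginal}
\mathbb{P}_Q[\eta_1,\ldots,\eta_K]=\psi_K^Q(\eta_K)\,q^{\inv(\eta_1)}\prod_{k=1}^{K-1}\mathsf{C}_k^Q(\eta_{k+1},\eta_k).
\end{equation}

\section{Growth Rule and Color Merging}\label{growth}

In this section we couple the measures $\mathbb{P}_Q$ over all cuts, and then relate them to the previously known ensembles.

\subsection{The Growth Rule}

\begin{definition}\label{update}
Let $Q\nearrow Q'$ at the vertex $v$ and position $t$, and write $\mathsf{R}^k=\mathsf{R}_t^{\prec_k}(z_v)$. Given an ensemble $\bm\eta$ on $Q$, sample $\eta_1'$ from $\mathsf{S}_t(z_v)(\eta_1,\cdot)$. Then, for $k=1,2,\ldots$, sample $\eta_{k+1}'\in\{\eta_{k+1},\sigma_t\eta_{k+1}\}$ with probability
\begin{equation}\label{step}
\frac{\mathsf{R}^{k+1}(\eta_{k+1},\eta_{k+1}')\,\mathsf{C}_k^{Q'}(\eta_{k+1}',\eta_k')}{(\mathsf{R}^{k+1}\mathsf{C}_k^{Q'})(\eta_{k+1},\eta_k')}.
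\end{equation}
\end{definition}

\begin{lem}\label{preserve}
If $\bm\eta$ has law $\mathbb{P}_Q$, then this procedure is almost surely well defined, and $\bm\eta'$ has law $\mathbb{P}_{Q'}$.
\end{lem}

\begin{proof}
We show by induction that $(\eta_K,\eta_K',\ldots,\eta_1')$ has law
\begin{equation}\label{joint}
\psi_K^Q(\eta_K)\,\mathsf{R}^K(\eta_K,\eta_K')\,q^{\inv(\eta_1')}\prod_{k<K}\mathsf{C}_k^{Q'}(\eta_{k+1}',\eta_k').
\end{equation}
For $K=1$ this is Lemma \ref{gauge}. By \eqref{marginal}, the conditional law of $\eta_{K+1}$ given $\eta_1,\ldots,\eta_K$ is $\psi_{K+1}^Q(\eta_{K+1})\mathsf{C}_K^Q(\eta_{K+1},\eta_K)/\psi_K^Q(\eta_K)$. It is unchanged by conditioning further on $\eta_1',\ldots,\eta_K'$, since these were sampled from the first $K$ layers.

Multiply \eqref{joint} by this conditional law and sum over $\eta_K$. The first two factors are replaced by
\[
\psi_{K+1}^Q(\eta_{K+1})\,(\mathsf{C}_K^Q\mathsf{R}^K)(\eta_{K+1},\eta_K')=\psi_{K+1}^Q(\eta_{K+1})\,(\mathsf{R}^{K+1}\mathsf{C}_K^{Q'})(\eta_{K+1},\eta_K'),
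\]
where we used \eqref{RC}. So the denominator in \eqref{step} is almost surely positive, and multiplying by \eqref{step} gives \eqref{joint} at $K+1$. Finally, summing \eqref{joint} over $\eta_K$ gives \eqref{marginal} for $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Definition \ref{update} changes the curves only at the point $t$. In \eqref{step}, the factor from $\mathsf{D}_k^{Q'}$ cancels, as do the vertices of the link outside positions $t,t+1$. So the rule uses only the values of the curves at $t-1,t,t+1$, which are the three corners of $v$ lying on $Q$.

Start from the constant ensemble $(w,w,\ldots)$ on $P$, and apply this rule with independent randomness at every vertex. By locality, the result does not depend on the order in which vertices are added. Adding those of $\mathcal{D}_Q$ first, Lemma \ref{preserve} gives the first part. The first layer is updated by $\mathsf{S}$, which gives the second. The third holds by construction.
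\end{proof}

\subsection{Color Merging}\label{merging}

Throughout this subsection the data are separated, so $k_0=0$. Let $\vartheta$ identify two consecutive colors of the same segment. A breve will indicate objects associated with the merged entrance data.

\begin{prop}\label{merge}
The sequence $(\vartheta(\eta_{1+hp}))_{h\ge0}$ has the same law as $(\breve\eta_{1+h\breve p})_{h\ge0}$.
\end{prop}

\begin{proof}
Let $\mathsf{M}$ be the matrix sending $\delta_\eta$ to $\delta_{\vartheta(\eta)}$. Since $\mathsf{R}^<$ is given by \eqref{rule}, we have $\mathsf{R}_t^<\mathsf{M}=\mathsf{M}\breve{\mathsf{R}}_t^<$. Let $\mathsf{P}=\mathsf{C}_p\cdots\mathsf{C}_1$, with the constant factors of the $\mathsf{D}_k$ omitted. The product of these constants is unaffected by merging. By \eqref{marginal}, it suffices to show $\mathsf{P}\mathsf{M}=\mathsf{M}\breve{\mathsf{P}}$. By continuity we may take $u_1,\ldots,u_m$ generic.

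Given any word $\zeta$, sort it by segments into a word $\omega$, using adjacent exchanges that each remove an inversion of segments. Let the rapidities move with the letters. Reverse this sequence of exchanges, and apply the corresponding matrices $\mathsf{R}_t^<$ to $\delta_\omega$. Call the result $\chi_\zeta$.

The proof of Proposition \ref{intertwine} did not use $z_v<1$. It therefore shows that $\chi_\zeta\mathsf{P}=\prod_tu_t^{\beta(\zeta(t))-r}\cdot\chi_\zeta$. Also, $\chi_\zeta$ is a nonzero multiple of $\delta_\zeta$ plus words with fewer inversions of segments, so these vectors form a basis. The vector $\chi_\zeta\mathsf{M}$ arises in the same way from $\vartheta(\zeta)$, so it is an eigenvector of $\breve{\mathsf{P}}$ with the same eigenvalue. Hence $\mathsf{P}\mathsf{M}$ and $\mathsf{M}\breve{\mathsf{P}}$ agree on a basis.
\end{proof}

Now take a rectangle with a single south color. A period has types $(1,n),\ldots,(1,2)$; let $A_c$ be the gap of type $(1,c)$ below a given position. The total weight \eqref{local} of passing from the letter $a$ to the letter $d$ across the period is
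\[
1\ \ \text{if }d=1;\qquad q^{A_{d+1}+\cdots+A_n}\ \ \text{if }a=d>1;\qquad(1-q^{A_d})q^{A_{d+1}+\cdots+A_n}\ \ \text{if }a<d,
\]
and is $0$ otherwise. Together with the rapidity factor, and up to normalization, these are the weights $L_{u;0}$ of \cite[Definition 2.1]{AB}, with color $1$ as the empty edge. So the layers $1+hp$ form the ensemble of \cite{AB} at $s=0$. By Proposition \ref{merge}, that ensemble is a marginal of ours for any separated data on a rectangle.

\section{Fusion}\label{fusion}

In this section we let each edge carry many arrows. Throughout, $q\in(0,1)$.

\subsection{Integer Spins}

Give each line a \emph{capacity} $J\ge1$, and set $\kappa=q^J$. The state of an edge is a vector $\bm B\in\mathbb{Z}_{\ge0}^n$ with sum $J$, where unused capacity is filled by arrows of the original color $0$. The entrance states $w(t)$ are arbitrary, and colors are relabeled as in Section \ref{model}.

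We recall the fusion procedure; see \cite[Appendices B and C]{BW}. Replace each line by a bundle of $J$ strands. Their rapidities, in the order met by a cut, are $y,qy,\ldots,q^{J-1}y$ for a column and $q^{1-J}x,\ldots,q^{-1}x,x$ for a row. Independently in each entrance bundle, arrange the colors into a word $\omega$ with probability proportional to $q^{\#\{s<t:\,\omega(s)\prec_1\omega(t)\}}$. For content $\bm B$, the normalizing constant is
\[
\mathcal{M}(\bm B)=\frac{(q;q)_J}{\prod_c(q;q)_{B_c}}.
\]
Run the six-vertex model on the strands, and record the content of every bundle. The result is the \emph{colored stochastic fused vertex model}. At a vertex with row capacity $J$ and column capacity $J'$, its weight $U_v$ is the weight $U_{q^{1-J}x/y;\,q^{-J/2},q^{-J'/2}}$ of \cite[Definition 6.1]{AB}.

We still assume $z_v=y/x<1$. With $\kappa_v,\kappa_v'$ the parameters of the two lines through $v$, set
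\begin{equation}\label{Zfused}
\mathcal{Z}_v=\frac{(\kappa_vz_v;q)_\infty(\kappa_v'z_v;q)_\infty}{(z_v;q)_\infty(\kappa_v\kappa_v'z_v;q)_\infty};\qquad\mathcal{Z}_Q=\prod_{v\in\mathcal{D}_Q}\mathcal{Z}_v.
\end{equation}
This is the product \eqref{Z} over all vertices of the strands.

\begin{definition}\label{fusedensemble}
A \emph{fused ensemble} on $Q$ is a sequence of $m$-tuples $\eta_k$ of edge states, equal to $w_Q$ for large $k$, such that across a link $k$ of type $(j,i)$
\[
\eta_k(t)=\eta_{k+1}(t)+\big(A_k(t-1)-A_k(t)\big)(\bm e_i-\bm e_j).
\]
Here the $\bm e_c$ are coordinate vectors, and the $A_k(t)$ are nonnegative integers with $A_k(0)=A_k(m)=0$. The curves count arrows as in Definition \ref{ensemble}.

Write $(A,\bm B;C,\bm D)=(A_k(t-1),\eta_{k+1}(t);A_k(t),\eta_k(t))$. The local weight $W_{k,t}$ is the product of the following factors.
\begin{enumerate}
\item For every link, the factor
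\begin{equation}\label{Efused}
q^{\Delta}\sum_{g=\max\{0,A-C\}}^{A}q^{g(g+C-A)}\frac{(q;q)_A}{(q;q)_{A-g}}\binom{D_i}{g}_q\binom{D_j}{g+C-A}_q,
\end{equation}
where $\Delta=\sum_{j<c<i}B_c\big(A\one_{c\succ_{k+1}i}+C\one_{c\prec_{k+1}j}\big)$.
\item For a marked link, the factor $\rho(\bm D)/\rho(w_Q(t))$. Here
\[
\rho(\bm D)=u^{-D_j}q^{-\binom{D_j}{2}-D_j\sum_{c>j}D_c},
\]
and $u$ is the rapidity of the first strand of the bundle.
\item For $k=1$, the factor $q^{I_t}\mathcal{M}(\bm D)/\mathcal{M}(w_Q(t))$, where $I_t=\sum_{s>t}\sum_{a>c,\,a\prec_1c}D_a\,\eta_1(s)_c$.
\end{enumerate}
As before, $\wt(\bm\eta)=\prod_{k,t}W_{k,t}$.
\end{definition}

\begin{thm}\label{fused}
For any domain, capacities, and entrance states, Theorem \ref{main} and the first two parts of Theorem \ref{field} hold for the fused model, with the weights of Definition \ref{fusedensemble} and the normalization \eqref{Zfused}.
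\end{thm}

To prove this, we compute the action of a link on the vectors
\[
\phi_{\bm B}^\prec=\sum_\omega q^{\#\{s<t:\ \omega(s)\prec\omega(t),\ \omega(s)<\omega(t)\}}\,\delta_\omega,
\]
where the sum is over words of content $\bm B$.

\begin{lem}\label{bundle}
Let link $k$ have type $(j,i)$, and let $\bm D=\bm B+(A-C)(\bm e_i-\bm e_j)$ be an edge state.
\begin{enumerate}
\item The vector $\phi_{\bm B}^{\prec_{k+1}}\mathbf{E}_{A,C}$ is \eqref{Efused} times $\phi_{\bm D}^{\prec_k^\circ}$.
\item If the link is marked, then multiplying each word of $\phi_{\bm D}^{\prec_k^\circ}$ by the inverse rapidities of its strands of color $j$ gives $\rho(\bm D)\phi_{\bm D}^{\prec_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
A vector $\phi$ is fixed by every $\mathsf{T}_t^\prec$ exactly when $\phi(\cdots ab\cdots)=q^{\one_{a<b}}\phi(\cdots ba\cdots)$ for all $a\prec b$. So the fixed vectors of content $\bm B$ are the multiples of $\phi_{\bm B}^\prec$. By Lemma \ref{two}, the vector in the first part is a multiple of $\phi_{\bm D}^{\prec_k^\circ}$.

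We find the multiple by evaluating at the word that lists the colors in $\prec_k^\circ$-decreasing order, except that the $i$'s precede the $j$'s. This word has coefficient $1$ in $\phi_{\bm D}^{\prec_k^\circ}$. A contributing input word agrees with it outside the block of $i$'s and $j$'s. Its coefficient is $q$ raised to the number of pairs in which a $j$ precedes an $i$. Letters before the block see the gap $A$, and letters after it see $C$, which produces $q^\Delta$.

Suppose the first $D_i$ input letters of the block include $g$ copies of $j$. They contribute the weight $(q;q)_A/(q;q)_{A-g}$, and the last $D_j$ letters must include $g+C-A$ copies of $i$. Summing over arrangements within the two parts gives the two $q$-binomial coefficients. Pairs with one letter in each part give $q^{g(g+C-A)}$. This proves the first part.

For the second, fix a word. Let $X$, $Y$, and $Y'$ count the pairs in which a smaller letter precedes a $j$, a larger letter precedes a $j$, and a $j$ precedes a larger letter, respectively. The rapidities contribute $u^{-D_j}q^{-\binom{D_j}{2}-X-Y}$. The ratio of the word's coefficients in $\phi_{\bm D}^{\prec_k^\circ}$ and $\phi_{\bm D}^{\prec_k}$ is $q^{X-Y'}$. Since $Y+Y'=D_j\sum_{c>j}D_c$, the claim follows.
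\end{proof}

\begin{proof}[Proof of Theorem \ref{fused}]
Sample the entrance words as above, sample the field of Theorem \ref{field} on the strands, and keep only the contents of the bundles. The first layer is the fused model. It suffices to show that the contents on $Q$ have law $\mathcal{Z}_Q^{-1}\wt$.

Fix a fused ensemble that is constant from layer $K=k_0+1+hp$ onward. Identity \eqref{monotone} also holds with colors replaced by their segments. So any ensemble on the strands with these contents is itself constant from layer $K$ onward. Within a segment $\prec_1$ equals $<$, so the required probability is obtained as follows. Start from
\[
\mathcal{Z}_Q^{-1}\bigotimes_t\frac{\phi_{w_Q(t)}^<}{\mathcal{M}(w_Q(t))}.
\]
Apply $\mathsf{C}_{K-1},\ldots,\mathsf{C}_1$, keeping after each step only words with the prescribed contents. Then apply $\mathsf{G}$ and sum the entries.

The constant factors in the $\mathsf{D}_k$ depend on the entrance word, but their product over a period does not. For each bundle of segment $a$, it contains the product of the strand rapidities raised to the power $r-a$. This equals the product of the factors $\rho(w_Q(t))^{-1}$ over the period, because $\sum_j\big(\binom{B_j}{2}+B_j\sum_{c>j}B_c\big)=\binom{J}{2}$.

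Lemma \ref{bundle} now yields the first two factors of Definition \ref{fusedensemble}, and it leaves the vector $\bigotimes_t\phi_{\eta_1(t)}^{\prec_1}$. Pairs in different bundles contribute $q^{\sum_tI_t}$ to $\mathsf{G}$. Within one bundle, $\mathsf{G}$ changes the exponent in $\phi^{\prec_1}$ to $\#\{s<t:\omega(s)\prec_1\omega(t)\}$. Summing the entries therefore gives $\prod_t\mathcal{M}(\eta_1(t))$, which completes the third factor.
\end{proof}

\subsection{Non-Integer Spins}

Throughout this subsection $\mathcal{D}$ is a rectangle, so every color is a south or a west color. We allow any line to be \emph{continued}, meaning that its parameter $\kappa$ lies in $(-\infty,0]$. A continued line has a designated \emph{filler} color, which is regarded as entering through it. Its edge states record arbitrary finite numbers of arrows of the other colors. If these total $d$, there are formally $J-d$ filler arrows, where $q^J=\kappa$. We assume the following.
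\begin{enumerate}
\item The filler of each continued column has the lowest priority of all colors. It is therefore color $1$.
\item The filler of each continued row has the highest priority among the colors entering through the south side, that row, or lower rows.
\end{enumerate}
The first condition is the usual convention that a line is filled with empty space. The second is the setting of the complemented models in \cite[Appendix A]{AB}. Since filler counts are infinite, curves are now measured relative to those of $w_Q$.

\begin{thm}\label{continued}
Suppose that $z_v<1$ and $\kappa_v\kappa_v'z_v<1$ for all $v\in\mathcal{D}$.
\begin{enumerate}
\item For fixed non-filler counts, each Taylor coefficient of $\mathcal{Z}_vU_v$ in $z_v$ agrees, at all large capacities, with a rational function of the continued parameters. The vertex weights defined by these continued series are nonnegative and stochastic.
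\item Theorem \ref{main} holds for the resulting model and every cut, with the weights of Definition \ref{fusedensemble} and the normalization \eqref{Zfused}. These weights are nonnegative.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: The weights.} We check that each factor in Definition \ref{fusedensemble} is rational in the continued parameters, and is finite and nonnegative when they are nonpositive. Consider edge $t$ of $Q$, on a continued line with filler $f$ and $d$ other arrows. Then
\[
\mathcal{M}(\bm D)=\frac{\prod_{h=0}^{d-1}(1-\kappa q^{-h})}{\prod_{c\ne f}(q;q)_{D_c}}>0;\qquad\binom{D_f}{g}_q=\prod_{h=0}^{g-1}\frac{1-\kappa q^{-d-h}}{1-q^{h+1}}>0.
\]

The exponent $\Delta$ does not involve $B_f$. For a column this holds because $f=1$. For a row with $f<i$, the color $i$ enters only through higher rows, so $w_Q$ has no $i$ on edges $1,\ldots,t$. West colors only move to later edges as $k$ decreases, so $A=C=0$ at this edge. No filler occurs in $I_t$ either, since $I_t$ pairs a west color with a south color of higher priority.

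The marked colors $j$ are south colors. On a row, $\rho(\bm D)=x^{-D_j}q^{\binom{D_j}{2}+D_j\sum_{c<j}D_c}$. On a column with $j=1$, it is $y^dq^{\binom d2}$ times a constant that cancels in the ratio. On a column with $j>1$, it does not involve the filler.

\emph{Step 2: A grading.} Multiply all column rapidities by $\varepsilon$. Let $N_k$ be the number of south arrows on the rows in layer $k$. A marked link of type $(j,n)$ contributes one factor of $\varepsilon$ for each arrow of color $j$ on the rows. That color does not move between this link and the first layer of its period. So $\wt(\bm\eta)$ is multiplied by $\varepsilon^{\deg\bm\eta}$, where
\[
\deg\bm\eta=\sum_{h\ge0}N_{k_0+1+hp}.
\]

The sum $\sum_{l\ge k}A_l(t)$ is the excess of south arrows on edges $1,\ldots,t$ in layer $k$ over those in $w_Q$. Columns contribute nonpositively to this excess, so it is at most $N_k$. Hence, if $\deg\bm\eta\le H$, all gaps after the cap are at most $H$, and they vanish after $H$ periods. A gap of type $(j,i)$ in the cap is at most the total number of arrows of color $j$. This number is finite, since $i\prec_1j$ prevents $j$ from being a filler. So there are finitely many ensembles of each degree, with bounds independent of the capacities being continued.

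\emph{Step 3: Continuation.} For a state $\zeta$ on $Q$, set $F_\zeta(\varepsilon)=\sum_{\eta_1=\zeta}\wt(\bm\eta)\varepsilon^{\deg\bm\eta}$. By the first two steps, its coefficients are rational in the continued parameters and nonnegative. Each coefficient agrees with its counterpart for finite lines whenever the capacities are large integers.

Apply this to a domain of one vertex, with any incoming states that can occur at a vertex of $\mathcal{D}$. The two assumptions on fillers hold there. By Theorem \ref{fused}, $\mathcal{Z}_vU_v$ is the sum of $F_\zeta$ over the ways of splitting the outgoing arrows according to the side they came from. There are finitely many such ways, as the two fillers are distinct. This proves the assertion on Taylor coefficients, and it defines the continued vertex weights as power series.

In $\mathcal{D}_Q$, only finitely many configurations have the state $\zeta$ on $Q$. Indeed, take a subrectangle sharing the southwest corner of $\mathcal{D}$. The number of west arrows leaving its top equals the number of south arrows leaving its right side. This number is thus nondecreasing in both dimensions, and so it is bounded in terms of $\zeta$. That bounds the non-filler counts on all vertical edges, which determine the horizontal edges.

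For integer capacities, Theorem \ref{fused} gives the identities of power series
\begin{equation}\label{series}
F_\zeta(\varepsilon)=\sum\prod_{v\in\mathcal{D}_Q}\mathcal{Z}_vU_v;\qquad\sum_\zeta F_\zeta(\varepsilon)=\mathcal{Z}_Q,
\end{equation}
where the first sum is over these configurations, and each $z_v$ is replaced by $\varepsilon z_v$. Every coefficient on either side is rational in the continued parameters. A rational function vanishing at $(q^{J_1},q^{J_2},\ldots)$ for all large integers $J_1,J_2,\ldots$ is zero. So \eqref{series} holds for continued lines.

\emph{Step 4: Convergence.} By \eqref{Zfused} and our hypotheses, $\mathcal{Z}_Q$ is analytic in $\varepsilon$ on a disk of radius greater than $1$. Since every $F_\zeta$ has nonnegative coefficients, the second identity in \eqref{series} shows that they all converge at $\varepsilon=1$, with sum $\mathcal{Z}_Q$. For a single vertex, this says that the continued weights are nonnegative and stochastic. The first identity in \eqref{series} is then the matching, and the Gibbs property follows from the product form of $\wt$.
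\end{proof}

\begin{rem}\label{range}
When only columns are continued, the vertex weights above are those of \cite[Definition 6.1]{AB}, since the latter are rational in $\kappa$. Suppose further that the rows have capacity $1$. This is the colored higher spin model \cite[Section 8.1]{AB}, whose weights include
\[
\frac{(1-q^{A_i})q^{A_{i+1}+\cdots+A_n}}{1-\kappa z};\qquad\frac{z(1-q^{A_i})q^{A_{i+1}+\cdots+A_n}}{1-\kappa z};\qquad\frac{1-zq^{A_n}}{1-\kappa z};\qquad\frac{z(q^{A_1+\cdots+A_n}-\kappa)}{1-\kappa z}
\]
when at least two nonzero colors are present. For unbounded columns, their nonnegativity forces $0\le z\le1$ and $\kappa z\le0$. So Theorem \ref{continued} covers the whole stochastic range of this model, except for the endpoints $z\in\{0,1\}$.

If $\kappa>0$ is not a nonnegative integer power of $q$, then $\mathcal{M}$ changes sign, and our argument for positivity fails. We do not know whether another Gibbs property accommodates arbitrary boundary data in that range, which contains the $q$-Hahn model.
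\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} A.~Aggarwal and A.~Borodin. Colored line ensembles for stochastic vertex models. \emph{Selecta Math.}, 30:105, 2024. Numbering refers to arXiv:2402.06868.

\bibitem{ACH} A.~Aggarwal, I.~Corwin, and M.~Hegde. Scaling limit of the colored ASEP and stochastic six-vertex models. arXiv:2403.01341.

\bibitem{Bl} T.~Blum. Bicolored bosonic solvable lattice models. arXiv:2509.16468.

\bibitem{BBW} A.~Borodin, A.~Bufetov, and M.~Wheeler. Between the stochastic six vertex model and Hall--Littlewood processes. arXiv:1611.09486.

\bibitem{BF} A.~Borodin and P.~L. Ferrari. Anisotropic growth of random surfaces in $2+1$ dimensions. \emph{Comm. Math. Phys.}, 325:603--684, 2014.

\bibitem{BGW} A.~Borodin, V.~Gorin, and M.~Wheeler. Shift-invariance for vertex models and polymers. \emph{Proc. Lond. Math. Soc.}, 124:182--299, 2022.

\bibitem{BW} A.~Borodin and M.~Wheeler. Colored stochastic vertex models and their spectral theory. \emph{Ast\'erisque}, 437, 2022.

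\bibitem{BBBG} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A. Gustafsson. Colored vertex models and Iwahori Whittaker functions. arXiv:1906.04140.

\bibitem{BBBG2} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A. Gustafsson. Metaplectic Iwahori Whittaker functions and supersymmetric lattice models. arXiv:2012.15778.

\bibitem{BM} A.~Bufetov and K.~Matveev. Hall--Littlewood RSK field. \emph{Selecta Math.}, 24, 2018.

\bibitem{BMP} A.~Bufetov, M.~Mucciconi, and L.~Petrov. Yang--Baxter random fields and stochastic vertex models. \emph{Adv. Math.}, 388:107865, 2021.

\bibitem{BP} A.~Bufetov and L.~Petrov. Yang--Baxter field for spin Hall--Littlewood symmetric functions. \emph{Forum Math. Sigma}, 7:e39, 2019.

\bibitem{BN} D.~Bump and S.~Naprienko. Colored bosonic models and matrix coefficients. arXiv:2211.15850.

\bibitem{CD} I.~Corwin and E.~Dimitrov. Transversal fluctuations of the ASEP, stochastic six vertex model, and Hall--Littlewood Gibbsian line ensembles. \emph{Comm. Math. Phys.}, 363:435--501, 2018.

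\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.}, 195:441--508, 2014.

\bibitem{DF} P.~Diaconis and J.~A. Fill. Strong stationary times via a new form of duality. \emph{Ann. Probab.}, 18:1483--1522, 1990.

\bibitem{Ga} P.~Galashin. Symmetries of stochastic colored vertex models. arXiv:2003.06330.

\bibitem{KMMO} A.~Kuniba, V.~V. Mangazeev, S.~Maruyama, and M.~Okado. Stochastic $R$ matrix for $U_q(A_n^{(1)})$. \emph{Nuclear Phys. B}, 913:248--277, 2016.

\bibitem{NN} M.~Nakasuji and H.~Naruse. Yang--Baxter basis of Hecke algebra and Casselman's problem (extended abstract). Preprint, 2015.

\bibitem{Pe} L.~Petrov. From Yang--Baxter to Robinson--Schensted--Knuth. arXiv:2609.18502.

\bibitem{Ra} A.~Ram. Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux. arXiv:math/0601343.

\bibitem{So} Ya.~S. Soibelman. The algebra of functions on a compact quantum group, and its representations. \emph{Leningrad Math. J.}, 2, 1991.

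\end{thebibliography}

\end{document}
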